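\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Asymptotic Completeness of Bosonic Suppression Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Permutation symmetry is known to be sufficient for the suppression of many-boson transition events. We prove a converse that holds for every scattering unitary and every Fock input on a fixed number of modes. We first extend the symmetry law by exempting a bounded number of particles from the symmetry. The suppressed events which neither this law nor single-particle dynamics explains then form a fraction of all events that decays as a power of the particle number, uniformly in the unitary and the input. When all occupied modes are highly populated, the fraction of events removed by interference can only approach the values $0,1/2,2/3,3/4,\dots$, and symmetry alone selects the value.
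\end{abstract}

\maketitle

The amplitudes of identical particles can cancel exactly. In the experiment of Hong, Ou and Mandel (HOM) \cite{HOM}, two photons meet on a balanced beam splitter and never leave it through different ports. Larger interferometers can remove a finite share of all output events in the same way. Because these events are easy to predict, they are used to assess boson samplers \cite{Tichy14,Crespi16}, to benchmark indistinguishability \cite{Sanz} and to distill photons \cite{Saied}.

Suppression laws were first derived for particular devices, among them the Fourier \cite{Lim,Tichy10,Tichy12}, Sylvester \cite{Crespi15} and hypercube \cite{Hypercube} interferometers. Dittel \emph{et al.}\ \cite{DittelPRL,DittelPRA} traced them to a common origin, the invariance of the input under a mode permutation which the unitary diagonalises. This principle also covers certain partially distinguishable states \cite{DittelPRA,Muenzberg}, and related laws hold for other exchange symmetries \cite{Dufour}. It gives a sufficient condition, and converse statements have been confined to special unitaries. For the $n$-mode Fourier transformation with one boson per mode, the condition is necessary precisely when $n$ is a prime power \cite{Thomas,Colarte,Saied}. Elsewhere, further zeros occur, such as the nodal lines of the extended HOM effect \cite{Alsing} and the families found by Bezerra and Shchesnovich \cite{Bezerra}, who asked whether a more general principle is at work. Even for the balanced beam splitter, listing all zeros amounts to the difficult problem of the integer roots of Krawtchouk polynomials \cite{Habsieger,Krasikov}. Semiclassical formulas \cite{Shchesnovich,Botero} approximate the amplitudes at large particle number, but do not classify their exact zeros. It has thus remained unknown, to our knowledge, how much of totally destructive interference in a general device is due to symmetry.

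Here we answer this question for many bosons in a fixed number of modes. We show that the law of Ref.~\cite{DittelPRL} can miss a finite share of all events, and extend it to inputs in which a few \emph{spectator} particles break the symmetry. We then prove that the extended law is asymptotically complete. No assumption is made on the unitary, which may have vanishing entries or minors and may be tuned to the input. We apply the result to the Fourier transformation on any number of modes and to partially distinguishable bosons. The proofs of completeness and of its consequences are given in the Appendix.

Let $N$ bosons enter $n\geq2$ modes with occupations $\vec r=(r_1,\dots,r_n)$, and let $U_{j,k}$ be the single-particle amplitude from input $j$ to output $k$. If the variable $x_k$ stands for the creation operator of output $k$, the final state is represented by the polynomial
\begin{align}\label{eq:F}
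F=\prod_{j=1}^n\ell_j^{\,r_j}=\sum_{\vec s}a(\vec s)\,x^{\vec s},
\qquad \ell_j=\sum_{k=1}^nU_{j,k}\,x_k,
\end{align}
where $x^{\vec s}=\prod_kx_k^{s_k}$. The event with output occupations $\vec s$ has probability $P_\mathrm{B}(\vec s)=|a(\vec s)|^2\prod_ks_k!/\prod_jr_j!$, and is \emph{suppressed} if $a(\vec s)=0$. Its probability $P_\mathrm{D}(\vec s)$ for distinguishable particles is the coefficient obtained from Eq.~\eqref{eq:F} when $U_{j,k}$ is replaced by $|U_{j,k}|^2$. We call $\vec s$ \emph{accessible} if $P_\mathrm{D}(\vec s)>0$. All other events are already excluded by single-particle dynamics.

Now choose a set $J$ of occupied input modes, the \emph{core}, and regard the particles in the other modes as spectators. Accordingly, $F=F_JW_J$ with $F_J=\prod_{j\in J}\ell_j^{\,r_j}$. A \emph{symmetry of the core} is a unitary $D=\diag(\lambda_1,\dots,\lambda_n)$ such that
\begin{align}\label{eq:sym}
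U_{j,k}\,\lambda_k=z_j\,U_{\pi(j),k},\qquad r_{\pi(j)}=r_j,
\end{align}
for all $j\in J$ and all $k$, with some permutation $\pi$ of $J$ and some phases $z_j$. By unique factorisation, this is equivalent to $F_J(Dx)=\kappa(D)F_J(x)$, where $\kappa(D)=\prod_{j\in J}z_j^{r_j}$. The symmetries form a group $G_J$. We write $D^{\vec s}=\prod_k\lambda_k^{s_k}$.

Every monomial $x^{\vec s}$ of $F_J$ obeys $D^{\vec s}=\kappa(D)$, and every monomial of $F$ is a product of a monomial of $F_J$ and a monomial of $W_J$. This proves the following rule.

\medskip
\textbf{Suppression Law:}
For any core $J$, the event $\vec s$ is suppressed unless the spectators on their own have an unsuppressed output event $\vec t$ with
\begin{align}\label{eq:law}
D^{\vec s}=\kappa(D)\,D^{\vec t}\qquad\text{for all }D\in G_J.
\end{align}

Without spectators we have $\vec t=0$. For the unitaries constructed in Ref.~\cite{DittelPRL} we also have $\kappa(D)=1$, and recover the bosonic law $D^{\vec s}=1$ derived there. At the other extreme, an empty core turns Eq.~\eqref{eq:law} into a tautology. We therefore only admit cores for which each spectator mode holds at most
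\begin{align}\label{eq:rstar}
r_*=(n\cdot n!)^2
\end{align}
bosons. The spectator problem then has a size independent of $N$.

Call an event \emph{exceptional} if it is accessible, passes the test~\eqref{eq:law} for every admitted core, and is nevertheless suppressed. A \emph{window of side $w$} is obtained by letting each of $s_1,\dots,s_{n-1}$ run over $w$ consecutive integers. Our main result is the following converse.

\medskip
\textbf{Completeness Theorem:}
For every $n\geq2$ there are constants $C,c>0$ such that, for every unitary $U$ and every input $\vec r$, each window of side $w$ contains at most
\begin{align}\label{eq:main}
C\,w^{\,n-1-c}
\end{align}
exceptional events. In particular, exceptional events form a fraction $O(N^{-c})$ of all $\binom{N+n-1}{n-1}$ output events.
\medskip

Here and below, implied constants depend on $n$ only. One can suppress selected events by tuning $U$, as in Ref.~\cite{Bezerra}. The theorem shows that no tuning suppresses a finite share of further events as $N$ grows, unless it creates a symmetry of a core or makes these events inaccessible. Since the bound holds in every window, exceptional events cannot accumulate in any large region either, including regions where all amplitudes are exponentially small.

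The result is simplest when all occupied modes are highly populated, so that there are no spectators. Call the setup \emph{connected} if the outputs cannot be divided into two nonempty sets such that each occupied input feeds only one of them. After unreachable outputs are discarded, every setup splits into independent connected ones. In a connected setup, $\pi$ determines $D$ in Eq.~\eqref{eq:sym} up to a global phase.

\medskip
\textbf{Suppressed Fraction:}
Consider a connected setup with at least $\rho$ bosons in each occupied mode. Let $g$ be the number of permutations $\pi$ which occur in Eq.~\eqref{eq:sym} when $J$ comprises all occupied modes. Then
\begin{itemize}
\item the fraction of accessible events which are suppressed is
\begin{align}\label{eq:fraction}
1-\frac1g+O\big(\rho^{-c/2}\big);
\end{align}
\item distinguishable particles produce an event which is suppressed for bosons with probability
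\begin{align}\label{eq:violation}
1-\frac1g+O\big((\rho\,p_{\min})^{-c/2}\big),
\end{align}
where $p_{\min}$ is the smallest nonzero $|U_{j,k}|^2$.
\end{itemize}

Equation~\eqref{eq:violation} limits all tests that use one run of the given interferometer and never reject ideal bosons. Such a test can only reject suppressed events. Hence the test of $D^{\vec s}=\kappa(D)$ is asymptotically optimal at rejecting distinguishable particles.

As an example that spectators are indispensable, take $n=5$, $\omega=e^{2\pi i/3}$, and the orthonormal rows
\begin{align}
\ell_j&=\frac{x_1+x_4}{\sqrt6}+\omega^j\,\frac{x_2+x_5}{\sqrt6}+\omega^{2j}\frac{x_3}{\sqrt3},\quad j=1,2,3,\nonumber\\
\ell_{4,5}&=\tfrac12\left[(x_1-x_4)\pm(x_2-x_5)\right],
\end{align}
with $\vec r=(m,m,m,1,0)$. A symmetry of the whole input must preserve $\ell_4$, the only occupied row with a vanishing entry. Thus $\lambda_1=\lambda_2=\lambda_4=\lambda_5$, which forces $\pi$ to be trivial, and the input has no symmetry to which Ref.~\cite{DittelPRL} could be applied. The core $\{1,2,3\}$, however, is permuted cyclically by $D=\diag(1,\omega,\omega^2,1,\omega)$, and the spectator supplies only $D^{\vec t}\in\{1,\omega\}$. All events with $s_2+2s_3+s_5\equiv2\pmod3$ are therefore suppressed. Since $D$ generates the symmetries of this core up to a phase, the theorem shows that the suppressed fraction tends to exactly $1/3$ as $m\to\infty$.

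Nor can exceptional events be eliminated. For $n\geq3$, let $\ell_1=(x_1-x_2)/\sqrt2$, and let the other rows be the Fourier transforms of $(x_1+x_2)/\sqrt2,x_3,\dots,x_n$. Choose pairwise different occupations of order $N$, so that $g=1$, with $r_1$ odd. Then $F$ is odd under $x_1\leftrightarrow x_2$, and all events with $s_1=s_2$ are suppressed, as in the extended HOM effect \cite{Alsing}. This yields of the order of $N^{n-2}$ exceptional events, so $c$ cannot exceed $1$. The explicit value of $c$ which we prove is far smaller, and we do not claim that Eq.~\eqref{eq:main} is numerically useful at the particle numbers of present experiments.

We next turn to the Fourier transformation, $U_{j,k}=n^{-1/2}e^{2\pi i(j-1)(k-1)/n}$. All events are accessible, and every symmetry of a nonempty core shifts \emph{all} rows cyclically. Spectators then add no further law, and no condition on the individual occupations is needed. For every $n$ and every input of $N$ bosons, the suppressed fraction is
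\begin{align}\label{eq:fourier}
1-\frac1g+O\big(N^{-c/2}\big),
\end{align}
where $g$ counts the cyclic shifts that preserve $\vec r$. The law of Ref.~\cite{Tichy12} is thus asymptotically complete whether or not $n$ is a prime power. For $\vec r=(m,\dots,m)$, $F$ is proportional to the $m$th power of the circulant determinant. It has been conjectured that this power contains every permitted monomial exactly when $n$ is a prime power (see Ref.~\cite{Yamaguchi}). Equation~\eqref{eq:fourier} shows that, for each $n$, the share of missing monomials vanishes as $m\to\infty$. The same formula holds for Sylvester interferometers, with bit flips of the mode labels in place of cyclic shifts.

Finally, let the bosons in mode $j$ share a pure internal state $\Phi_j$ which the detectors do not resolve. A suppression law is known to survive if $\pi$ only exchanges modes with the same internal state \cite{DittelPRA,Muenzberg}. This condition, too, has a converse. Fix $U$ and the $\Phi_j$, and let $\rho\to\infty$ in a connected setup. The exactly suppressed events then carry the $P_\mathrm{D}$-weight
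\begin{align}\label{eq:partial}
1-\frac1{g_\Phi}+o(1),
\end{align}
where $g_\Phi$ counts those of the $g$ permutations for which $\Phi_{\pi(j)}\propto\Phi_j$ for all occupied $j$. If no two internal states are proportional, this weight tends to zero. The statement concerns exact zeros, and is compatible with the gradual growth of the event probabilities found in Ref.~\cite{DittelPRL}.

In summary, single-particle dynamics and the permutation symmetry of all but boundedly many particles account for totally destructive interference of many bosons, up to a vanishing share of events, in every linear interferometer of fixed size. Any other mechanism can affect at most $O(N^{n-1-c})$ further events. The optimal value of $c$ remains open. So does the regime in which $n$ grows in proportion to $N$. Our results make no statement on fermions, for which $N\leq n$.

\section*{Appendix}

\textit{Conventions and tools.} We drop the vector arrows and set $d=n-1$. Events lie in $\Omega=\{s\in\mathbb Z^n:\sum_ks_k=N\}$, and $a(s)=0$ if an entry of $s$ is negative. Polynomials on $\Omega$ are polynomials in $s_1,\dots,s_d$. Distances refer to the maximum norm on $\mathbb Z^n$. With unit vectors $e_k$, put $f_k=e_k-e_n$ for $k\leq d$, and
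\begin{align*}
B_H=\Big\{v\in\mathbb Z^n:\sum_kv_k=0,\ \|v\|_\infty\leq H\Big\},\quad B=B_{4n^2}.
\end{align*}
We write $r(I)=\sum_{j\in I}r_j$ and $s(K)=\sum_{k\in K}s_k$. Throughout, $I$ ranges over all sets of inputs and $K$ over all nonempty proper sets of outputs. Each function $r(I)-s(K)$ is then nonconstant on $\Omega$. Define
\begin{align}
\delta(r,s)=\min_{I,K}|r(I)-s(K)|.
\end{align}
We use four known results.

(a) By Hall's marriage theorem \cite{Hall}, $s\in\Omega$ is accessible if and only if $s(K)\geq r(I_K)$ for all $K$, where $I_K$ is the set of rows of $U$ supported in $K$.

(b) If all positive powers of a complex Laurent polynomial have zero constant term, then the origin lies outside its Newton polytope, the convex hull of its exponents (Duistermaat and van der Kallen \cite{DvdK}).

(c) If polynomials $F_1,\dots,F_m$ are linearly independent over $\mathbb C$, there are multi-indices $\alpha_1,\dots,\alpha_m$ with $|\alpha_i|<m$ for which the Wronskian $\det(\partial^{\alpha_i}F_j)$ is nonzero \cite{Roth,Bostan}.

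(d) A nonzero polynomial of degree $\Delta$ on $\Omega$ has at most $\Delta w^{d-1}$ zeros in a window of side $w$ \cite{Schwartz}.

The proof shows that a dense set of zeros must fill a residue class locally, that it then fills the entire class, and that such a class comes from a symmetry. The first step follows the idea of B\'ezivin and Methfessel \cite{Bezivin,Methfessel}, who combined recurrences with density arguments for a fixed infinite sequence in one variable. Here the array $a$ is finite and changes with $U$ and $r$, so all degree bounds must be independent of both.

\medskip
\textit{Uniform recurrences.} We integrate by parts, as is customary for hypergeometric integrals of hyperplane arrangements \cite{Aomoto}.

\begin{lemma}\label{lem:rec}
For each integer $H\geq1$ there are polynomials $q\neq0$ and $p_{v,v'}$ of degree $O(H^3)$ such that
\begin{align}\label{eq:rec}
q(s)\,a(s+v)=\sum_{v'\in B}p_{v,v'}(s)\,a(s+v')
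\end{align}
for all $s\in\Omega$ and $v\in B_H$. Moreover, $q(s)\neq0$ whenever $\delta(r,s)>3nH$.
\end{lemma}

\begin{proof}
Put $\ell_{n+k}=x_k$. Call $u\in\mathbb Z^{2n}$ a shift if $\sum_iu_i=0$, all $u_i\leq H$, and $u_i\geq0$ for $i\leq n$. Let $M(u)$ be the constant term of $\Psi=Fx^{-s}\prod_i\ell_i^{u_i}$. Then $a(s+v)=M((0,-v))$.

If all $u_i\leq2n$, then $\prod_i\ell_i^{u_i}$ is a homogeneous polynomial of degree at most $4n^2$, divided by a monomial of the same degree. Hence $M(u)$ is a combination of the $a(s+v')$, $v'\in B$, with coefficients independent of $s$.

Otherwise $u$ has an entry above $2n$ and a negative entry, so it omits some value $y\in\{1,\dots,2n\}$. Let $X=\{i:u_i<y\}$, and let $V$ be the span of the $\ell_i$ with $i\in X$. Choose a projection $\xi$ of the space of linear forms onto $V$, and extend it to the derivation $\xi=\sum_k\xi(x_k)\partial_k$. Thus $\xi(\ell_i)=\ell_i$ for $i\in X$, and we can write $\xi(\ell_j)=\sum_{i\in X}\beta_{j,i}\ell_i$ for $j\notin X$. The Laurent polynomial
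\begin{align*}
\sum_kx_k\partial_k\frac{\xi(x_k)\Psi}{x_k}
=\xi(\Psi)+\Big(\dim V-\sum_k\frac{\xi(x_k)}{x_k}\Big)\Psi
\end{align*}
has no constant term. With $m_j=r_j+u_j$ for $j\leq n$ and $m_{n+k}=u_{n+k}-s_k-1$, this gives
\begin{multline}\label{eq:ibp}
\Big(\dim V+\sum_{i\in X}m_i\Big)M(u)\\
=-\sum_{j\notin X}\sum_{i\in X}m_j\,\beta_{j,i}\,M(u+e_i-e_j).
\end{multline}
Since $u_i\leq y-1$ and $u_j\geq y+1$, each $u+e_i-e_j$ is again a shift, and its squared Euclidean norm is smaller by at least $2$.

The negative entry of $u$ ensures that $X$ contains an index $n+k$. If $X$ contains all of these, the prefactor on the left of Eq.~\eqref{eq:ibp} is the nonzero constant $-\sum_{j\notin X}(r_j+u_j)$, because $\dim V=n$ and $\sum_im_i=-n$. If not, it has the form $r(I)-s(K)+b$ with an integer $|b|\leq n+2nH\leq3nH$. Let $\Pi$ be the product of all affine functions of this form. It has degree $O(H)$. Equation~\eqref{eq:ibp} expresses $\Pi M(u)$ through shifts of smaller norm, with polynomial coefficients of degree $O(H)$. Starting from $(0,-v)$, the reduction ends after at most $nH^2$ steps, and we take $q=\Pi^{nH^2}$.
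\end{proof}

\medskip
\textit{Absence of gaps.} Away from the hyperplanes $r(I)=s(K)$, every accessible event is close to an unsuppressed one.

\begin{lemma}\label{lem:gap}
If $s$ is accessible and $\delta(r,s)>\delta_0=3n(4n^2+1)+4n$, then $a(s+v)\neq0$ for some $v\in B$.
\end{lemma}

\begin{proof}
We add particles one at a time. As a real parameter $\theta\geq1$ grows, the entries $\lfloor\theta r_j\rfloor$ increase by unit steps. Performing these steps in order, with ties broken arbitrarily, gives one input $r'$ for each particle number $N'\geq N$. It satisfies $|r'_j-\theta r_j|\leq1$ for some $\theta$ and all $j$. Hence $|N'-\theta N|\leq n$ and $|r'(I)-(N'/N)r(I)|\leq2n$. Construct $s'$ from $s$ in the same way. Then
\begin{align*}
\delta(r',s')\geq\delta(r,s)-4n>3n(4n^2+1),
\end{align*}
and $(r',s')=(mr,ms)$ whenever $N'=mN$ with integer $m$.

Suppose that the coefficients $a'$ belonging to $r'$ vanish on $s'+B$. By Lemma~\ref{lem:rec} they vanish on $s'+B_{4n^2+1}$. If the next pair is $(r'+e_j,s'+e_k)$, the new coefficient at $s'+e_k+v$ is $\sum_lU_{j,l}\,a'(s'+v+e_k-e_l)$, which is zero for all $v\in B$.

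If $a$ vanished on $s+B$, induction would therefore show that every power $(Fx^{-s})^m$ has zero constant term. By (b), $s$ would lie outside the Newton polytope of $F$. But this polytope is the Minkowski sum of the Newton polytopes of the $N$ linear factors, and so contains every accessible event.
\end{proof}

To extend this to a single residue class, let $\Gamma$ be a group of at most $\tau$ diagonal unitaries, and put
\begin{align}\label{eq:class}
E_{\Gamma,s}=\sum_{D\in\Gamma}D^{-s}F(Dx)=|\Gamma|\sum_{s'\sim s}a(s')\,x^{s'}.
\end{align}
Here $s'\sim s$ means that $D^{s'}=D^s$ for all $D\in\Gamma$.

Let $\varphi=\ell_1\cdots\ell_n$. For $D_j\in\Gamma$, write $F_{(j)}=F(D_jx)$ and $\varphi_j=\varphi(D_jx)$. If $|\alpha|\leq\tau$, then $\psi_{\alpha,j}=\varphi_j^\tau\,\partial^\alpha F_{(j)}/F_{(j)}$ is zero or a homogeneous polynomial of degree $n\tau-|\alpha|$. The Wronskian (c) of $m\leq\tau$ independent polynomials $F_{(j)}$ thus equals
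\begin{align}\label{eq:wr}
Y\prod_{j}\frac{F_{(j)}}{\varphi_j^\tau},\qquad Y=\det(\psi_{\alpha_i,j})\neq0,
\end{align}
where $Y$ is homogeneous of degree at most $n\tau m$.

\begin{lemma}\label{lem:classgap}
There is an integer $T=O(\tau^2)$, depending only on $n$ and $\tau$, with the following property. If $s$ is accessible and $\delta(r,s)>T$, then every nonzero linear combination $E$ of the $F(Dx)$, $D\in\Gamma$, has a nonzero coefficient within distance $T$ of $s$.
\end{lemma}

\begin{proof}
Write $E=\sum_{j=1}^mb_jF_{(j)}$ with independent $F_{(j)}$ and $b_1\neq0$. The substitution $x\to D_1^{-1}x$ does not change which coefficients vanish, so we may assume $F_{(1)}=F$. By multilinearity of the determinant,
\begin{align*}
\varphi^\tau\det\big(\partial^{\alpha_i}E,\psi_{\alpha_i,2},\dots,\psi_{\alpha_i,m}\big)_{i=1,\dots,m}=b_1YF.
\end{align*}
We remove $Y$ by differentiation. If $F'$ is any product of powers of $\ell_1,\dots,\ell_n$, then $\varphi\,\partial_kF'/F'$ is a polynomial of degree less than $n$, and
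\begin{align*}
\Big(\varphi\,\partial_k-\frac{\varphi\,\partial_kF'}{F'}\Big)(Y'F')=(\partial_kY')\,\varphi F'
\end{align*}
for every polynomial $Y'$. After $y=\deg Y\leq n\tau^2$ such steps, with suitable indices $k$, we reach a nonzero multiple of $\varphi^yF$.

Altogether, $\varphi^yF$ arises from $E$ by a linear combination of operators $x^\alpha\partial^\beta$ with $|\alpha|,|\beta|\leq T_1=O(\tau^2)$. If $E$ has no nonzero coefficient within distance $T$ of $s$, then $\varphi^yF$ has none within distance $T-T_1$. Now $\varphi^yF$ belongs to the input $r'=r+(y,\dots,y)$. Sending each added particle to an output it can reach gives an event $s'$ accessible from $r'$, with $\|s'-s\|_\infty\leq ny$ and $\delta(r',s')\geq\delta(r,s)-ny$. This contradicts Lemma~\ref{lem:gap} as soon as $T\geq T_1+n^2\tau^2+4n^2+\delta_0$.
\end{proof}

\medskip
\textit{Periodic suppression implies symmetry.} The next lemma holds exactly, at every particle number. Its first step is the Wronskian argument for vanishing sums in function fields \cite{Voloch,Brownawell}.

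\begin{lemma}\label{lem:sym}
If $E_{\Gamma,s}=0$ and $|\Gamma|\leq\tau$, then $s$ fails the test~\eqref{eq:law} for a core whose spectator modes hold at most $n^2\tau^2$ bosons each.
\end{lemma}

\begin{proof}
Let $F_{(0)},\dots,F_{(m)}$ be a minimal linearly dependent subfamily of $(F(Dx))_{D\in\Gamma}$, so that $m+1\leq\tau$. Choose multi-indices for $F_{(1)},\dots,F_{(m)}$ according to (c). With these multi-indices, the Wronskians obtained by omitting any one member $F_{(i)}$ are nonzero constant multiples of each other. Let $Y_i$ be the corresponding polynomials in Eq.~\eqref{eq:wr}. The ratios $Y_i\varphi_i^\tau/F_{(i)}$ then agree up to constants, and their numerators have degree at most $n\tau(m+1)\leq n\tau^2$. Hence the multiplicities of any linear form in two members of the subfamily differ by at most $n\tau^2$.

One of the $n+1$ intervals $(\theta,\theta+n\tau^2]$ with $\theta=0,n\tau^2,\dots,n^2\tau^2$ contains no $r_j$. For this $\theta$, let $J=\{j:r_j>\theta\}$. The linear factors of $F(Dx)$ with multiplicity above $\theta$ are the $\ell_j(Dx)$ with $j\in J$, and their multiplicities even exceed $\theta+n\tau^2$. Up to scalars, this set of factors is therefore the same for all members of a minimal dependent subfamily.

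Let $\Gamma_0$ consist of those $D\in\Gamma$ which permute the $\ell_j$, $j\in J$, up to scalars. We have shown that each minimal dependent subfamily is indexed entirely inside or entirely outside $\Gamma_0$. Every linear relation is a sum of relations among minimal dependent subfamilies. So $E_{\Gamma,s}=0$ implies
\begin{align*}
\sum_{D\in\Gamma_0}D^{-s}F_J(Dx)\,W_J(Dx)=0.
\end{align*}
Each $D\in\Gamma_0$ acts unitarily on linear forms and preserves the span of the rows in $J$. It thus preserves the orthogonal complement, which is spanned by the other rows of $U$. In the coordinates $\ell_1,\dots,\ell_n$, the factor $F_J(Dx)$ is therefore a monomial in the variables of $J$, while $W_J(Dx)$ involves only the others. Collecting the multiples of the monomial $F_J$ gives
\begin{align*}
\sum_{D\in\Gamma\cap G_J}D^{-s}\kappa(D)\,W_J(Dx)=0.
\end{align*}
For every monomial $x^t$ of $W_J$, the numbers $\kappa(D)D^{t-s}$ thus sum to zero over $\Gamma\cap G_J$. They cannot all equal $1$, so Eq.~\eqref{eq:law} fails.
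\end{proof}

Applying this lemma twice removes the dependence of the spectator bound on $\tau$.

\begin{lemma}\label{lem:bounded}
If $E_{\Gamma,s}=0$, $|\Gamma|\leq\tau$ and $\delta(r,s)>n^3\tau^2$, then $s$ is not exceptional.
\end{lemma}

\begin{proof}
We may assume that $s$ is accessible. Take the core $J$ from Lemma~\ref{lem:sym}, which leaves at most $n^3\tau^2$ spectators. Suppose that, for some $K$, every row in $J$ is supported either in $K$ or in its complement. If $I\subseteq J$ collects the rows of the first kind, then $0\leq s(K)-r(I)\leq n^3\tau^2$, contrary to the hypothesis. So there is no such $K$.

If $D\in G_J$ has trivial $\pi$, then $\lambda_k$ is constant on the support of each core row. The set $\{k:\lambda_k=\lambda_n\}$ must then contain all outputs, and $D$ is a global phase. Consequently, $\Gamma'=\{D\in G_J:\lambda_n=1\}$ has at most $n!$ elements.

Global phases always satisfy Eq.~\eqref{eq:law}. The failure of the test therefore means that the character $D\mapsto\kappa(D)D^{t-s}$ of $\Gamma'$ is nontrivial for each monomial $x^t$ of $W_J$. Summing over $\Gamma'$ gives $E_{\Gamma',s}=0$. By Lemma~\ref{lem:sym} with $\tau=n!$, the event $s$ fails the test for a core admitted by Eq.~\eqref{eq:rstar}.
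\end{proof}

\medskip
\textit{Propagation of zeros.} Let $R=|B|+1$ and fix an integer $L\geq1$. A \emph{pattern} $h$ is an array of integers $1\leq h_{i,k}\leq L$, with $1\leq i\leq R$ and $1\leq k\leq d$. It defines nested subsets of $B_{RL}$ by
\begin{align*}
A_0=\{0\},\qquad A_i=A_{i-1}+\{0,h_{i,1}f_1,\dots,h_{i,d}f_d\}.
\end{align*}

\begin{lemma}\label{lem:prop}
For each pattern there are an index $i$ and a nonzero polynomial $Q_h$ of degree $O(L^3)$ with the following property. If $a$ vanishes on $s+A_{i-1}$ and $Q_h(s)\neq0$, then $a$ vanishes on $s+A_i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rec} with $H=RL$. For any $v_1,\dots,v_R\in B_{RL}$, the $R$ vectors $(p_{v_i,v'})_{v'\in B}$ have only $R-1$ components. They satisfy a nontrivial linear relation whose coefficients are, up to sign, minors of their matrix. After multiplication by $q$ we obtain
\begin{align}\label{eq:dep}
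\sum_{i=1}^Rp_i(s)\,a(s+v_i)=0\qquad\text{for all }s\in\Omega,
\end{align}
with polynomials $p_i$, not all zero, of degree at most some fixed $\Delta=O(L^3)$.

Say that $A_{i-1}$ forces $v$ if there is a nonzero polynomial $p$ of degree at most $\Delta$ such that $p(s)a(s+v)=0$ whenever $a$ vanishes on $s+A_{i-1}$. Suppose that, for every $i$, some $v_i\in A_i$ is not forced by $A_{i-1}$. Take the largest $i$ with $p_i\neq0$ in Eq.~\eqref{eq:dep}. Since $v_1,\dots,v_{i-1}\in A_{i-1}$, that equation shows that $A_{i-1}$ forces $v_i$, a contradiction. Hence, for some $i$, all elements of $A_i$ are forced by $A_{i-1}$. Let $Q_h$ be the product of the corresponding polynomials, of which there are at most $n^R$.
\end{proof}

\medskip
\textit{Proof of the completeness theorem.} Set $\tau=L^d$. Take $T=O(L^{2d})$ from Lemma~\ref{lem:classgap}, enlarged so that $T\geq n^3\tau^2$. Let $Q(s)$ be the product of all $Q_h(s+y)$, for all patterns $h$ and all $y\in B_{2nT}$, and of all $r(I)-s(K)+b$ with integer $|b|\leq nT$. There are $L^{dR}$ patterns and $O(T^d)$ vectors $y$. Thus $Q\neq0$ and
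\begin{align}
\deg Q=O(L^\nu),\qquad\nu=dR+2d^2+3.
\end{align}
Let $Z$ be the set of exceptional events with $Q(s)\neq0$.

We claim that $Z$ contains no set $s+A_R$, for any pattern. Otherwise $s\in Z$, and $a$ vanishes on $s+A_{i-1}$, with $i$ from Lemma~\ref{lem:prop}. Consider the vectors $y=\sum_km_kh_{i,k}f_k$ with integers $m_k$ and $0\leq m_kh_{i,k}\leq2T$. They lie in $B_{2nT}$, so $Q_h(s+y)\neq0$. By Lemma~\ref{lem:prop} and induction on $\sum_km_k$, the array $a$ vanishes on $s+y+A_{i-1}$, and in particular at $s+y$, for all these $y$. Put
\begin{align*}
\Gamma=\{\diag(\lambda_1,\dots,\lambda_d,1):\lambda_k^{h_{i,k}}=1\},\quad
s^*=s+T\sum_{k}f_k.
\end{align*}
Then $|\Gamma|\leq\tau$, and by Eq.~\eqref{eq:class} the polynomial $E_{\Gamma,s}$ has no nonzero coefficient within distance $T$ of $s^*$. Now $\delta(r,s)>nT$ and $|s^*(K)-s(K)|\leq dT$. Hence $\delta(r,s^*)>T$, and $s^*$ is accessible by (a). Lemma~\ref{lem:classgap} gives $E_{\Gamma,s}=0$. By Lemma~\ref{lem:bounded}, $s$ is not exceptional, which proves the claim.

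We now use the counting argument of Szemer\'edi's cube lemma \cite{Szemeredi}. Let a set $Z'$ have density $\sigma\geq2/L$ in a window of side $L$. By convexity, the $L^{d-1}$ lines parallel to $f_k$ contain in total at least $L^{d-1}\sigma L(\sigma L-1)/2\geq\sigma^2L^{d+1}/4$ pairs of points of $Z'$. So there is an integer $1\leq b\leq L$ for which $Z'\cap(Z'-bf_k)$ has density at least $\sigma^2/4$.

Put $\gamma=2^{-dR}$, and suppose that $Z$ has density at least $4L^{-\gamma}$ in some window of side $L$. Apply the above step $R$ times in each of the $d$ directions. After $j\leq dR$ steps the density is at least $4L^{-2^j\gamma}\geq4/L$, so all steps are possible and the final set is nonempty. The chosen differences form a pattern, and any point $s$ of the final set satisfies $s+A_R\subseteq Z$. This contradicts the claim. Hence $Z$ has density below $4L^{-\gamma}$ in every window of side $L$.

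Given a window of side $w$, choose $L=\lfloor w^{1/(2\nu)}\rfloor$. Covering it by $O((w/L)^d)$ windows of side $L$ shows that it contains $O(w^dL^{-\gamma})$ points of $Z$. By (d), it contains $O(w^{d-1/2})$ zeros of $Q$. This proves Eq.~\eqref{eq:main} with
\begin{align}
c=\frac{2^{-dR}}{2\,(dR+2d^2+3)}.
\end{align}
No constant in the argument depends on $U$ or $r$. \hfill$\square$

\medskip
\textit{Proof of Eqs.~\eqref{eq:fraction} and~\eqref{eq:violation}.} Let $\mu$ be a probability distribution on the accessible events. Suppose that translation by any $f_k$ changes $\mu$ by at most $\eta$ in the $\ell^1$ norm. Averaging $\mu$ over the translations in a window of side $w$ changes it by at most $dw\eta$. The exceptional events therefore have weight at most $Cw^{-c}+dw\eta$, which is $O(\eta^{c/2})$ for $w=\lceil\eta^{-1/2}\rceil$.

We may assume that $\rho$ is large, and in particular that $\rho>r_*$. The only admitted core then comprises all occupied modes. By connectedness, its symmetries with $\lambda_n=1$ form a group $\Gamma'$ of order $g\leq n!$. The indicator function of the test~\eqref{eq:law} is $g^{-1}\sum_{D\in\Gamma'}D^s/\kappa(D)$. Each nontrivial $D\in\Gamma'$ has an entry $\lambda_k\neq1$ with $\lambda_k^g=1$, and translation by $f_k$ shows that $|\sum_s\mu(s)D^s|\leq\eta/|1-\lambda_k|=O(\eta)$. Hence
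\begin{align}\label{eq:mu}
\mu(\text{suppressed events})=1-1/g+O(\eta^{c/2}).
\end{align}
It remains to bound $\eta$ for the two distributions in question.

First let $\mu$ be uniform. By (a), the accessible events are the lattice points of a convex polytope $\mathcal P\subset\mathbb R^d$. It contains a translate of $\rho$ times the Minkowski sum of the Newton polytopes of the occupied rows. This sum has dimension $d$ by connectedness, and there are finitely many possibilities for it at given $n$. So $\mathcal P$ contains a ball with radius proportional to $\rho$. Let $\mathcal P_\pm$ be the dilations of $\mathcal P$ about the centre of this ball by $1\pm C'/\rho$, with $C'$ sufficiently large in terms of $n$. The unit cubes centred at accessible events cover $\mathcal P_-$. If exactly one of $s$ and $s+f_k$ is accessible, the unit cube centred at $s$ lies in $\mathcal P_+\setminus\mathcal P_-$. Comparing volumes gives $\eta=O(1/\rho)$, and thus Eq.~\eqref{eq:fraction}.

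Now let $\mu=P_\mathrm{D}$, which is a convolution of multinomial distributions, one for each occupied input $j$. Let $\mathcal M_m$ denote the multinomial distribution with $m$ trials and probabilities $p_k=|U_{j,k}|^2$. For $p_k>0$ we have $\mathcal M_{r_j-1}(t-e_k)=\mathcal M_{r_j}(t)\,t_k/(r_jp_k)$. The $\ell^1$ distance of this distribution from $\mathcal M_{r_j}$ is the mean of $|t_k/(r_jp_k)-1|$, which is at most $(r_jp_k)^{-1/2}$ by the Cauchy--Schwarz inequality. If input $j$ feeds both $k$ and $l$, translation by $e_k-e_l$ therefore changes $\mathcal M_{r_j}$, and hence $P_\mathrm{D}$, by at most $2(\rho\,p_{\min})^{-1/2}$. By connectedness, each $f_k$ is a sum of at most $d$ such differences, so $\eta=O((\rho\,p_{\min})^{-1/2})$.

To obtain the exponent in Eq.~\eqref{eq:violation}, we need a slightly better bound on the weight of exceptional events. Choosing $L=\lfloor w^{1/(\nu+\gamma)}\rfloor$ at the end of the proof of the theorem bounds their density by $O(L^{-\gamma}+L^\nu/w)=O(w^{-c'})$, with $c'=\gamma/(\nu+\gamma)$. Taking $w=\lceil\eta^{-1/(1+c')}\rceil$ gives the weight $O(\eta^{\gamma/(\nu+2\gamma)})$. Moreover, $\nu$ may be replaced here by $\nu-1$. Indeed, the factors $Q_h(s+y)$ are only needed for the vectors $y=\sum_km_kh_{i,k}f_k$ used in the proof. Their number, summed over all patterns and all possible $i$, is
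\begin{align*}
O\Big(L^{d(R-1)}\Big(\sum_{b=1}^L\frac{T}{b}\Big)^d\Big)=O\big(L^{dR-d}\,T^d(1+\log L)^d\big).
\end{align*}
For $d\geq2$ this saves a factor $L$ in $\deg Q$. For $d=1$ it saves at least $L^{1/2}$, and we use $\nu-1/2$ instead. Since $2\gamma\leq1/2$, the weight is in both cases $O(\eta^{\gamma/\nu})=O(\eta^{2c})$. This improves the error in Eq.~\eqref{eq:mu} and proves Eq.~\eqref{eq:violation}. \hfill$\square$

\medskip
\textit{Proof of Eq.~\eqref{eq:fourier}.} Let $N>nr_*$, so that every admitted core is nonempty. A symmetry of such a core maps one Fourier row to a multiple of another. Up to a phase, it equals $\diag(e^{2\pi ib(k-1)/n})_k$ for some integer $b$, and maps every $\ell_j$ to $\ell_{j+b}$. If $s$ fails the test for this core, then $E_{\Gamma',s}=0$ for the group $\Gamma'$ of its symmetries with $\lambda_n=1$, as in Lemma~\ref{lem:bounded}. Each $F(Dx)$ in this sum is a monomial in $\ell_1,\dots,\ell_n$, so the terms proportional to $F$ cancel among themselves. Thus $s$ already fails the test for a symmetry of the whole input. Equation~\eqref{eq:mu} therefore applies, with $\eta=O(1/N)$ for the uniform distribution on all events. The Sylvester case is identical, with characters of $\mathbb Z_2^m$ in place of those of $\mathbb Z_n$. \hfill$\square$

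\medskip
\textit{Proof of Eq.~\eqref{eq:partial}.} In the span of the internal states, choose an orthonormal basis in which all components $\Phi_{j,b}$ are nonzero. The forms $\sum_{k,b}U_{j,k}\Phi_{j,b}\,x_{k,b}$ are orthonormal and define a connected setup of indistinguishable bosons on at most $n^2$ modes. Let $\mathrm{pr}$ map its events $\tilde s$ to observed events by summing over $b$. An observed event is suppressed exactly if all its preimages are. The distribution $\tilde P_\mathrm{D}$ of the enlarged setup projects onto $P_\mathrm{D}$, and bounded translations change it by $o(1)$.

The points that pass the test in the enlarged setup form a coset $\mathcal C$ of a sublattice $\Lambda$, of bounded index, in the lattice of integer vectors with sum zero. A character $D$ is trivial on $\mathrm{pr}(\Lambda)$ exactly if $D\otimes1$ is a symmetry of the enlarged setup. This means that $D$ satisfies Eq.~\eqref{eq:sym} with $\Phi_{\pi(j)}\propto\Phi_j$. So $\mathrm{pr}(\Lambda)$ has index $g_\Phi$, and the character estimate preceding Eq.~\eqref{eq:mu} gives $P_\mathrm{D}(\mathrm{pr}(\mathcal C))=1/g_\Phi+o(1)$. All events outside $\mathrm{pr}(\mathcal C)$ are suppressed.

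Draw $\tilde s$ from $\tilde P_\mathrm{D}$. If $\mathrm{pr}(\tilde s)\in\mathrm{pr}(\mathcal C)$, then $\tilde s+y\in\mathcal C$ for some $y$ with $\mathrm{pr}(y)=0$. As $\Lambda$ has bounded index, $y$ can be taken from a finite set that depends only on the number of modes. For each such $y$, the probability that $\tilde s+y$ is inaccessible or exceptional is $o(1)$. Outside these cases, $\tilde s+y$ is an unsuppressed preimage of $\mathrm{pr}(\tilde s)$. The suppressed events within $\mathrm{pr}(\mathcal C)$ therefore have weight $o(1)$. \hfill$\square$

\end{document}
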